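# A short proof of the Takatsu–Yokota cone theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takatsu and Yokota proved that the quadratic Wasserstein space over a Polish space $X$ is a metric cone if and only if $X$ is, and that one is non-branching at its vertex if and only if the other is. We give a short, self-contained proof that uses no analysis of Wasserstein geodesics, no tangent cones and no optimal plans. The "only if" direction reduces to the fact that a nonnegative affine function with an interior zero vanishes identically. The same argument removes the extra hypotheses from their converse splitting theorem.

## 1. Introduction

Let $(X,d)$ be a nonempty complete separable metric space. Let $\mathcal P=\mathcal P_2(X)$ be the space of Borel probability measures on $X$ with finite second moment. Its metric $W$ is given by
$$
W(\mu,\nu)^2=\inf_{\pi\in\Pi(\mu,\nu)}\int d(x,y)^2\,d\pi(x,y),
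$$
where $\Pi(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$. The product $\mu\otimes\nu$ is always a coupling, and it is the only one if either measure is a Dirac measure. Thus
$$
W(\mu,\delta_y)^2=\int d(x,y)^2\,d\mu(x), \tag{1}
$$
and $x\mapsto\delta_x$ embeds $X$ isometrically in $\mathcal P$. We use nothing else from optimal transport.

The *cone* $C(\Sigma)$ over a metric space $(\Sigma,\angle)$ is $\Sigma\times[0,\infty)$ with $\Sigma\times\{0\}$ collapsed to a point, the *vertex*. Its metric is
$$
d\big((\xi,r),(\eta,s)\big)^2=r^2+s^2-2rs\cos\min\{\angle(\xi,\eta),\pi\}.
$$
We call any space isometric to some $C(\Sigma)$ a cone. A single point counts as the cone over the empty set. This convention is harmless, since $X$ is a point exactly when $\mathcal P$ is.

A metric space is *non-branching at $o$* if, for every $u\ne o$ and $b>0$, there is at most one point $v$ with
$$
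d(o,v)=b,\qquad d(u,v)=d(u,o)+b .
$$
This is the definition in [TY]. The condition $u\neq o$ is implicit there: without it, even $\mathbb R$ would branch. At the vertex of a cone, the definition says that each point of $\Sigma$ has at most one antipode.

**Theorem.**

- **(a)** *If $\mathcal P$ is a cone, then its vertex is a Dirac measure $\delta_o$, and $X$ is a cone with vertex $o$.*
- **(b)** *If $X$ is a cone with vertex $o$, then $\mathcal P$ is a cone with vertex $\delta_o$.*
- **(c)** *For any $o\in X$, the space $\mathcal P$ is non-branching at $\delta_o$ if and only if $X$ is non-branching at $o$.*

Parts (a) and (b) apply to every choice of cone structure, and (c) needs no cone structure. Together they give all of [TY, Theorem 1.1].

### Previous work

The theorem is due to Takatsu and Yokota [TY], and theirs is the only proof of the full statement that I know.

For (a), they prove two lemmas on midpoints in $\mathcal P$, which they attribute to Sturm [S1, Lemma 2.11]. They then treat separately the vertex, the segment from the vertex to a Dirac measure, and the continuation of that segment, using uniqueness of geodesics from the vertex. The cone hypothesis has to be used to locate the Dirac measures, because for general $X$ they need not be preserved by isometries of $\mathcal P$ [GTV, Section 2].

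For (b), they construct radial geodesics, prove a two-parameter scaling identity, deduce uniqueness of these geodesics, and identify $\mathcal P$ with its tangent cone at $\delta_o$. Two later works offer shortcuts for this direction. Laschos and Mielke [LM, Theorem 2.2] showed that a scaling identity characterizes cones. Sturm [S2, Section 4.1] used the classical passage from minimizing a quadratic cost to maximizing a correlation when proving that the space of metric measure spaces is a cone. Neither shortcut addresses (a).

### What is new

The new ingredient is Lemma 1. It replaces both midpoint lemmas, the uniqueness of geodesics and the three cases in the proof of (a) by one affine function. It also shows that a Hilbert factor of $\mathcal P$ is always a factor of $X$ (Section 5). In [TY, Corollary 1.4], this is proved only when $X$ is a cone or is everywhere non-branching.

The proofs of (b) and (c) streamline known ideas. For (b), we combine the dilations of [TY] with the two shortcuts above, so that only a one-parameter homogeneity has to be checked. For (c), we use the product-coupling argument of [TY, Lemma 3.4] in the form of a single integral. No result from these papers is assumed in the proof of the theorem.

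### Notation

In any metric space with a base point $o$, write
$$
|p|=d(o,p),\qquad \langle p,q\rangle=\tfrac12\big(|p|^2+|q|^2-d(p,q)^2\big).
$$
This pairing is symmetric, and $\langle p,p\rangle=|p|^2$. The triangle inequality gives $-|p||q|\le\langle p,q\rangle\le |p||q|$. The first of these is an equality exactly when $d(p,q)=|p|+|q|$.

In a cone based at its vertex, $\langle(\xi,r),(\eta,s)\rangle=rs\cos\min\{\angle(\xi,\eta),\pi\}$. So the dilations $t(\xi,r)=(\xi,tr)$ satisfy
$$
\langle tp,q\rangle=t\langle p,q\rangle\qquad\text{for all points }p,q\text{ and all }t\ge0. \tag{H}
$$

## 2. From $\mathcal P$ to $X$

**Lemma 1.** *Let $(\mu_t)_{t\ge0}$ be a family in $\mathcal P$ such that*
$$
t\longmapsto W(\mu_t,\sigma)^2-W(\mu_t,\nu)^2
$$
*is affine for all $\sigma,\nu\in\mathcal P$. If $\mu_1$ is a Dirac measure, then so is every $\mu_t$.*

*Proof.* Fix $\nu\in\mathcal P$ and consider the excess cost of the product coupling. It is finite because the second moments are finite, and by (1) it can be written in two ways:
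$$
\begin{aligned}
f(t)&=\iint d(x,y)^2\,d\mu_t(x)\,d\nu(y)-W(\mu_t,\nu)^2\\
&=\int\big[W(\mu_t,\delta_y)^2-W(\mu_t,\nu)^2\big]\,d\nu(y).
\end{aligned}
$$
The first line shows that $f\ge0$ on $[0,\infty)$ and that $f(1)=0$. The second shows that $f$ is affine. Hence $f\equiv0$.

Given $s\geq 0$, choose $\nu=\mu_s$. Then $0=f(s)=\int W(\mu_s,\delta_y)^2\,d\mu_s(y)$, so $\mu_s=\delta_y$ for some $y$. ∎

*Proof of (a).* Identify $\mathcal P$ with $C(\Sigma)$, based at its vertex. For $x\in X$, let $\mu_t=t\delta_x$ be the dilates of $\delta_x$ in this cone. By (H),
$$
W(\mu_t,\sigma)^2-W(\mu_t,\nu)^2=|\sigma|^2-|\nu|^2-2t\big(\langle\delta_x,\sigma\rangle-\langle\delta_x,\nu\rangle\big).
$$
By Lemma 1, every $\mu_t$ is a Dirac measure, including the vertex $\mu_0$. The set of Dirac measures, which is isometric to $X$, is therefore exactly the subcone over $\{\xi\in\Sigma:(\xi,1)\text{ is a Dirac measure}\}$. ∎

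## 3. From $X$ to $\mathcal P$

Property (H) characterizes cones. This is a variant of [LM, Theorem 2.2]. As there, the last step is the classical planar proof of the triangle inequality for angles.

**Lemma 2.** *A pointed metric space $(M,d,o)$ with self-maps $p\mapsto tp$, $t\ge0$, satisfying (H) is a cone with vertex $o$.*

*Proof.* A point $p$ is determined by the function $\langle p,\cdot\rangle$, because $d(p,p')^2=\langle p,p\rangle-2\langle p,p'\rangle+\langle p',p'\rangle$. So (H) gives $0p=o$, $1p=p$ and $s(tp)=(st)p$. By symmetry it also gives $\langle sp,tq\rangle=st\langle p,q\rangle$, and hence $|tp|=t|p|$. Thus every point other than $o$ is a dilate of a point of $\Sigma=\{p:|p|=1\}$.

For $p,q\in\Sigma$, put $\angle(p,q)=\arccos\langle p,q\rangle\in[0,\pi]$. Then
$$
d(sp,tq)^2=s^2+t^2-2st\cos\angle(p,q). \tag{2}
$$
So $(p,s)\mapsto sp$ is an isometry from $C(\Sigma)$ onto $M$, provided that $\angle$ is a metric.

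By (2) with $s=t=1$, the function $\angle$ is symmetric and vanishes exactly on the diagonal. For the triangle inequality, let $\alpha=\angle(p,q)$ and $\beta=\angle(q,r)$. We may assume $\alpha+\beta<\pi$. The chord from $e^{i\alpha}$ to $e^{-i\beta}$ in $\mathbb C$ then meets $[0,\infty)$ at a point $t$, and (2) gives
$$
d(p,r)\le d(p,tq)+d(tq,r)=|e^{i\alpha}-t|+|t-e^{-i\beta}|=|e^{i\alpha}-e^{-i\beta}|.
$$
Squaring yields $\cos\angle(p,r)\ge\cos(\alpha+\beta)$, so $\angle(p,r)\le\alpha+\beta$. ∎

For any $o\in X$, base $X$ at $o$ and $\mathcal P$ at $\delta_o$. By (1), $|\mu|^2=\int|x|^2\,d\mu$, so the definition of $W$ reads
$$
\langle\mu,\nu\rangle=\sup_{\pi\in\Pi(\mu,\nu)}\int\langle x,y\rangle\,d\pi(x,y). \tag{3}
$$

*Proof of (b).* Let $t\mu\in\mathcal P$ be the push-forward of $\mu$ under the dilation $x\mapsto tx$. For $t>0$, the homeomorphism $(x,y)\mapsto(tx,y)$ carries $\Pi(\mu,\nu)$ bijectively onto $\Pi(t\mu,\nu)$. By (H) in $X$, it multiplies the integral in (3) by $t$. Hence $\langle t\mu,\nu\rangle=t\langle\mu,\nu\rangle$. For $t=0$, both sides vanish. Now apply Lemma 2. ∎

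## 4. Non-branching

*Proof of (c).* Non-branching passes from $\mathcal P$ to its subspace $X$.

Conversely, suppose that $X$ is non-branching at $o$. Fix $\mu\in\mathcal P$ with $a=|\mu|>0$, a point $u\ne o$ in $\operatorname{supp}\mu$, and $b>0$. Suppose that $|\nu|=b$ and $W(\mu,\nu)=a+b$, so that $\langle\mu,\nu\rangle=-ab$. The function
$$
\begin{aligned}
g(x,y)&=\big(b|x|-a|y|\big)^2+2ab\big(|x||y|+\langle x,y\rangle\big)\\
&=b^2|x|^2+a^2|y|^2+2ab\langle x,y\rangle
\end{aligned}
$$
is continuous, and both terms in its first line are nonnegative. By (3),
$$
\iint g\,d\mu\,d\nu\le 2a^2b^2+2ab\langle\mu,\nu\rangle=0 .
$$
So both terms vanish on $\operatorname{supp}\mu\times\operatorname{supp}\nu$. In particular, every $y\in\operatorname{supp}\nu$ satisfies
$$
|y|=\tfrac ba|u|,\qquad d(u,y)=|u|+|y| .
$$
These conditions do not involve $\nu$, and by hypothesis at most one point $y$ satisfies them. Hence $\nu=\delta_y$ is unique. ∎

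This completes the proof of the theorem.

## 5. The full converse splitting theorem

A metric space *splits* a Hilbert space $\mathcal H$ if it is isometric, for some metric space $Q$, to $Q\times\mathcal H$ with the metric
$$
d\big((q,h),(q',h')\big)^2=d_Q(q,q')^2+\|h-h'\|^2 .
$$

**Corollary.** *For every complete separable metric space $X$, if $\mathcal P_2(X)$ splits a Hilbert space $\mathcal H$, then so does $X$.*

*Proof.* Identify $\mathcal P$ with $Q\times\mathcal H$. Suppose that $(q,h)$ is a Dirac measure, let $k\in\mathcal H$, and put $\mu_t=(q,\,k+t(h-k))$. The squared distance from $\mu_t$ to any fixed point is $t^2\|h-k\|^2$ plus an affine function of $t$. By Lemma 1, $\mu_0=(q,k)$ is a Dirac measure. Hence the set of Dirac measures is $Q_0\times\mathcal H$ for some $Q_0\subset Q$. ∎

Takatsu and Yokota proved that if $X$ splits a separable Hilbert space, then $\mathcal P_2(X)$ splits it too [TY, Theorem 1.3]. Together with the corollary, this shows that $X$ and $\mathcal P_2(X)$ always split exactly the same separable Hilbert spaces.

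## References

Where an arXiv identifier is given, statements and numbering refer to the arXiv version.

**[GTV]** G. P. Gehér, T. Titkos and D. Virosztek, *The isometry group of Wasserstein spaces: the Hilbertian case*, J. London Math. Soc. 106 (2022); arXiv:2102.02037.

**[LM]** V. Laschos and A. Mielke, *Geometric properties of cones with applications on the Hellinger–Kantorovich space, and a new distance on the space of probability measures*, J. Funct. Anal. 276 (2019); arXiv:1712.01888.

**[S1]** K.-T. Sturm, *On the geometry of metric measure spaces. I*, Acta Math. 196 (2006), 65–131.

**[S2]** K.-T. Sturm, *The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces*, arXiv:1208.0434.

**[TY]** A. Takatsu and T. Yokota, *Cone structure of $L^2$-Wasserstein spaces*, J. Topol. Anal. 4 (2012), 237–253; arXiv:0812.2752.
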